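# Sharp bounds on the inhomogeneity behind anomalous spin wave resonances in Ga₁₋ₓMnₓAs thin films

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin wave resonances of Ga₁₋ₓMnₓAs films are often equally spaced. Fits with trial profiles attribute this to a graded anisotropy, but leave open how much of the effect could come from the exchange stiffness $A$ and the magnetization $M$. We answer this question for arbitrary depth profiles. Let $W$ be the variation of the internal field across the film, and $R$ the ratio of the largest to the smallest value of $AM$. We prove that $N$ modes with spacing $\delta$ require $W/\delta$ to be at least of order $N/(1+\ln R)$, for any surface pinning. For pinned films with $W\le(p-\frac12)\delta$, the least possible $R$ is $4^{N/(p+1)}$, up to powers of $N$. The cost is exponential for every power-law dispersion slower than Kittel's, and we find its exact rate. If the internal field has a single maximum and $\ln(AM)$ has total variation $o(N)$, the profile must be asymptotically parabolic in a stiffness-weighted depth.

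## I. Introduction

Spin wave resonance (SWR) probes the interior of a ferromagnetic film without damaging it. For a uniform film of thickness $L$ with pinned surfaces in a perpendicular field, Kittel [1] obtained the resonance fields

$$H_1-H_n=D(\pi/L)^2(n^2-1),\qquad D=2A/M. \tag{1}$$

We number the modes from $n=1$.

Many Ga₁₋ₓMnₓAs films violate Eq. (1). Rappoport *et al.* [2] found a dispersion linear in $n$. Building on the model of Portis [3], they fitted it with an anisotropy quadratic in depth. Goennenwein *et al.* [4] found an $n^{2/3}$ law and inferred a linear gradient. Later studies added etching and angle-dependent spectra, which give further support to a graded anisotropy [5–7].

These analyses start from assumed profiles. The authors of Ref. [2] could not exclude a depth-dependent exchange constant, although they expected that its variation would have to be large. Dreher *et al.* [7] developed a numerical scheme for arbitrary profiles. They note that stiffness and anisotropy both affect the mode spacing, and they keep the stiffness constant in their fits.

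Here we determine what the line positions imply when no profile is assumed. Let $U(z)$ be the sum of the anisotropy and demagnetizing fields, and define

$$d_n=H_1-H_n,\qquad W=\sup U-\inf U,\qquad R=\frac{\sup(AM)}{\inf(AM)}.$$

We call the first $N$ modes a *ladder* with spacing $\delta$ and tolerance $b$ if $|d_n-(n-1)\delta|\le b\delta$ for all $n\le N$. The letter $C$ denotes absolute constants. We state four results for pinned surfaces. Section III B extends (i) and (iv) to other boundary conditions.

**(i) A universal bound.** Every film with such a ladder satisfies

$$\frac W\delta\ \ge\ \frac{N}{100+8\ln R}-b-1. \tag{2}$$

**(ii) The optimal trade-off.** Let $p$ be an integer with $1\le p\le(N-1)/2$. The infimum $R_{\min}$ of $R$ over films with an exact ladder ($b=0$) and $W\le(p-\frac12)\delta$ satisfies

$$(38N)^{-9/2}\,4^{N/(p+1)}\le R_{\min}\le N^{C}\,4^{N/(p+1)}. \tag{3}$$

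For $p=1$ the upper bound is achieved with $W=0$. A uniform internal field thus requires a contrast $2^N$, up to powers of $N$.

**(iii) Other dispersions.** Let $d_n=\delta(n-1)^\beta$ for $n\le N$, with $\beta>0$. Fix $p$ and an allowed variation $W$ with $d_p<W<d_{p+1}$, or take $W=0$ and $p=1$. As $N\to\infty$,

$$\ln R_{\min}=\frac{2c(\beta)+o(1)}{p+1}\,N,\qquad c(\beta)=\max_{0\le x\le1}\int_0^1\ln\frac{t^\beta}{|t^\beta-x^\beta|}\,dt. \tag{4}$$

The rate $c(\beta)$ is positive exactly when $\beta<2$.

**(iv) Necessity of the parabola.** Let the profiles be piecewise smooth, and let $U$ be monotone or have a single maximum. Let $T$ be the total variation of $\ln(AM)$, and put $\varepsilon=T+b+\ln N$. A ladder then forces $W\ge(N-C\sqrt{\varepsilon N})\delta$. If also $W\le2N\delta$, then for $0\le y\le(N-C\sqrt{\varepsilon N})\delta$,

$$\Big|\frac{\delta^2\zeta(y)^2}{16}-y\Big|\le C\delta\sqrt{\varepsilon N},\qquad \zeta(y)=\int_{\omega/\gamma+U(z)\ge H_1-y}\sqrt{\frac{M}{2A}}\,dz. \tag{5}$$

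Here $\omega$ is the microwave frequency and $\gamma$ the gyromagnetic ratio.

The usual comparison with uniform films gives only a bound of order $N\delta/R$ on $W$, and says nothing once $R$ is of order $N$. To our knowledge, the logarithmic law and its sharp rates are new.

The tools have earlier sources. Krein [8] bounded the eigenvalues of a string by its mass and length, and found the lightest string with a given spectrum. An explicit spring–mass chain with equally spaced eigenvalues appears in Ref. [9]. Result (iv) is a finite-data version, with unknown stiffness, of semiclassical inversion [10].

Section II recalls the measurements. Section III derives a lower bound and a matching construction for general spectra. Section IV deduces (i)–(iv) and returns to the film of Ref. [2].

## II. Experimental background

We report no new measurements. In its 200 nm film, Ref. [2] resolves up to seven equally spaced lines and assigns them to every second mode. In our numbering these are $n=1,3,\dots,13$.

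For the as-grown film at 4 K, the magnetization is $17.9$ emu/cm³, so $4\pi M\approx225$ Oe. The published fit has $H_a(z)=H_a(1-\alpha z^2/L^2)$, with $H_a=4400$ Oe, $\alpha=0.75$ and $D\approx5.4\times10^4$ Oe nm². These values correspond to a spacing $\delta=4\sqrt{\alpha H_aD}/L\approx266$ Oe and a span $d_{13}\approx3.2$ kOe. We use this span only to convert our bounds into oersted.

## III. Theoretical approach

### A. Spin wave equation

For a unit magnetization vector $\mathbf n(z)$, the free energy per unit area is

$$F=\int_0^L\big[A|\mathbf n'|^2+(K+2\pi M^2)n_z^2-MHn_z\big]dz.$$

The profiles $A$, $M$ and $K$ are bounded and measurable, and $A$ and $M$ are bounded away from zero. Linearizing the Landau–Lifshitz equation about $\mathbf n=\hat z$ gives, for $\psi=n_x+in_y$,

$$-(2A\psi')'+M(H-U)\psi=(\omega/\gamma)M\psi,\qquad U=2K/M+4\pi M.$$

Introduce

$$dx=\frac{dz}{2A},\qquad \rho=2AM,\qquad V=\sup U-U,\qquad \lambda=\frac\omega\gamma+\sup U-H.$$

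The pinned problem becomes

$$-\psi''+\rho V\psi=\lambda\rho\psi,\qquad \psi(0)=\psi(\ell)=0,\qquad 0\le V\le W. \tag{6}$$

From here on, primes denote $d/dx$. Equation (6) describes a string of length $\ell$ and mass $\mathcal M=\int\rho\,dx$. Its density has infimum $\rho_-$ and supremum $\rho_+=R\rho_-$. The eigenvalues are $\lambda_n=\lambda_1+d_n$. The offset $\lambda_1>0$ is not measured, so our bounds must not depend on it.

### B. Boundary conditions and missing lines

A general boundary condition adds surface energies $k_1|\psi(0)|^2+k_2|\psi(\ell)|^2$, with $k_1,k_2$ of either sign or infinite. Call its eigenvalues $\tilde\lambda_n$. Pinning imposes at most two linear constraints, so the min–max principle gives

$$\tilde\lambda_n\le\lambda_n\le\tilde\lambda_{n+2}.$$

A ladder with parameters $(N,b)$ for any boundary condition therefore implies a pinned ladder with parameters $(N-2,\,2b+2)$.

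If only every second mode is visible, each hidden mode lies between its observed neighbors. This raises $b$ by at most one. With these substitutions, (i) and (iv) cover surface modes and missing lines.

### C. A lower bound from the line positions

We show that whenever $1\le p<j\le N$ and $d_{p+1}>W$,

$$R^{(p+1)/2}\ge\frac{(d_{p+1}-W)^{p+1/2}\prod_{n=p+1}^N(d_n-W)}{\pi(p+1)\,19^p\,d_j^{3/2}\prod_{n\le N,\,n\ne j}|d_n-d_j|}. \tag{7}$$

The idea is that a sub-quadratic spectrum makes the characteristic function of Eq. (6) exponentially small. Its slope at an eigenvalue, however, cannot be small unless $R$ is large.

*The lowest modes.* Let $\mu_n$ be the eigenvalues of Eq. (6) with $V=0$. Then

$$\mu_n\le\lambda_n\le\mu_n+W. \tag{8}$$

We also have

$$\mu_n\le\frac{n^2\pi^2}{\rho_-\ell^2},\qquad \mu_n\le\frac{n^2\pi^2\rho_+}{\mathcal M^2},\qquad \mu_n\ge\frac{4n^2}{\mathcal M\ell}. \tag{9}$$

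The first bound is comparison with a uniform string. The second is the same comparison in the coordinate $\int\rho\,dx$. The third is Krein's bound. It follows by applying Lyapunov's inequality $\mu_n\mathcal M_i\ell_i\ge4$ to each of the $n$ nodal intervals, summing square roots and using Cauchy–Schwarz.

The geometric mean of the first two bounds gives $\mathcal M\ell\le(p+1)^2\pi^2\sqrt R/\mu_{p+1}$. Insert this in the third, and use $p!\ge((p+1)/e)^p$ and $\pi^2e^2/4<19$. The result is

$$\prod_{n\le p}\mu_n\ge\Big(\frac{\mu_{p+1}}{19\sqrt R}\Big)^p. \tag{10}$$

*The characteristic function.* Let $\psi(x;\lambda)$ solve the differential equation with $\psi(0)=0$ and $\psi'(0)=1$. Put $\Delta(\lambda)=\psi(\ell;\lambda)$, and let $\Delta_0$ be the same function for $V=0$. Both are entire of order at most $1/2$, so $\Delta_0=\ell\prod_n(1-\lambda/\mu_n)$. We claim that

$$\Delta(\lambda)=\ell\prod_{n\ge1}\frac{\lambda_n-\lambda}{\mu_n}. \tag{11}$$

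The product converges by Eqs. (8) and (9), and Hadamard's theorem shows that the two sides are proportional. At $\lambda=-t<0$, both lie between $\Delta_0(-t)$ and $\Delta_0(-t-W)$. For the left side this follows from the Volterra series, whose terms are positive. The ratio of these two bounds is $\prod_n[1+W/(\mu_n+t)]$, which tends to one as $t\to\infty$. This proves Eq. (11).

Since $\lambda_j>d_j>W$, every factor with $n>N$ obeys $0<(\lambda_n-\lambda_j)/\mu_n\le1$. The unobserved modes can therefore be dropped:

$$|\partial_\lambda\Delta(\lambda_j)|\le\ell\,\frac{\prod_{n\le N,\,n\ne j}|d_n-d_j|}{\prod_{n\le N}\mu_n}. \tag{12}$$

*The slope at an eigenvalue.* Let $\varphi$ be the $j$th mode, normalized by $\int\rho\varphi^2=1$. Green's identity gives $\int\rho\psi^2=\psi'(\ell)\,\partial_\lambda\Delta$ at $\lambda=\lambda_j$. Equivalently,

$$\varphi'(0)\varphi'(\ell)\,\partial_\lambda\Delta(\lambda_j)=1.$$

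The derivative $\varphi'$ vanishes at some interior point. Integrate $(\varphi'^2)'=2\rho(V-\lambda_j)\varphi\varphi'$ from that point to each end. Because $|V-\lambda_j|\le\lambda_j$ and $\int\varphi'^2\le\lambda_j$,

$$\varphi'(0)^2+\varphi'(\ell)^2\le2\lambda_j\int\rho|\varphi\varphi'|\le2\lambda_j^{3/2}\sqrt{\rho_+}.$$

Hence

$$|\partial_\lambda\Delta(\lambda_j)|\ge\lambda_j^{-3/2}\rho_+^{-1/2}. \tag{13}$$

Combine Eqs. (10), (12) and (13) with $\ell\sqrt{\rho_+}\le\pi(p+1)\sqrt{R/\mu_{p+1}}$, which follows from Eq. (9). This gives

$$\mu_{p+1}^{p+1/2}\prod_{n=p+1}^N\mu_n\le\pi(p+1)\,19^pR^{(p+1)/2}\lambda_j^{3/2}\prod_{n\le N,\,n\ne j}|d_n-d_j|.$$

It remains to remove the offset. By Eq. (8), $\mu_n\ge d_n-W$, and

$$\frac{\mu_{p+1}}{\lambda_j}\ge\frac{\lambda_1+d_{p+1}-W}{\lambda_1+d_j}\ge\frac{d_{p+1}-W}{d_j}.$$

Use the last inequality on $(\mu_{p+1}/\lambda_j)^{3/2}$, and $\mu_n\ge d_n-W$ on the remaining factors. This proves Eq. (7).

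### D. Films with a prescribed spectrum

Let $0=d_1<\dots<d_N$ have all gaps at least $g>0$. Split $\{p+1,\dots,N\}$ into $p+1$ nonempty groups $G$, and put

$$\Pi=\max_G\max_{k\in G}\prod_{l\in G,\,l\ne k}\frac{d_l}{|d_l-d_k|}.$$

We construct a pinned film whose first $N$ modes have exactly these $d_n$, and for which

$$W\le d_p+g/8,\qquad R\le(1+d_N/g)^C\,\Pi^2. \tag{14}$$

For $p=1$ the film has $W=0$. Each group will be carried by a short chain, and the $p$ lowest modes by heavy layers that separate the chains.

Choose units with $g=1$, and put $X=1+d_N\ge N$. Take trial eigenvalues $t_1=0$ and $t_n\in[d_n-\frac18,d_n+\frac18]$ for $2\le n\le N$.

*One chain per group.* This step is Krein's symmetric string in matrix form. Let $\nu_1<\dots<\nu_q$ be the $t_n$ of one group, and let $P_k=\prod_{l\ne k}|\nu_l-\nu_k|$. There is a unique symmetric tridiagonal matrix $J$ with negative off-diagonal entries, eigenvalues $\nu_k$, and normalized eigenvectors satisfying $v_k(1)^2\propto1/P_k$. It depends continuously on the $\nu_k$ [11].

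Put $B=\prod_i|J_{i,i+1}|$. Cramer's rule gives

$$(J-\nu)^{-1}_{1q}=\frac{B}{\prod_l(\nu_l-\nu)}.$$

Its residues show that $|v_k(1)v_k(q)|=B/P_k$. Thus $|v_k(q)/v_k(1)|$ is independent of $k$, and normalization gives $v_k(1)^2=v_k(q)^2=B/P_k$.

The vector $u=J^{-1}(\mathbf e_1+\mathbf e_q)$ is positive, because $J$ is positive definite with negative off-diagonal entries. Define masses and springs by

$$m_i=u_i^2,\qquad c_i=|J_{i,i+1}|u_iu_{i+1}\ \ (0<i<q),\qquad c_0=u_1,\quad c_q=u_q.$$

The equation for $u$ says that $c_{i-1}+c_i=J_{ii}m_i$. So $J$ is the dynamical matrix of this chain with fixed ends.

Expanding $u$ in eigenvectors gives $\sum m_i\le4B\sum_k(\nu_k^2P_k)^{-1}$. Let $\ell_G=\sum_i1/c_i$. A static unit displacement $f$ of the right wall solves $J(uf)=\mathbf e_q$ and has $f_1=1/(c_0\ell_G)$. Hence $1/\ell_G=(J^{-1})_{1q}=B/\prod_l\nu_l$.

Scale all masses and springs by a common factor so that $\sum m_i=1$. This leaves $J$ unchanged, and now

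$$\ell_G\le4\sum_k\frac1{\nu_k}\prod_{l\ne k}\frac{\nu_l}{|\nu_l-\nu_k|}\le N^C\Pi. \tag{15}$$

The last step uses $t_l\le d_l\big(1+\frac1{8(l-1)}\big)$ and $|t_l-t_k|\ge|d_l-d_k|\big(1-\frac1{4|l-k|}\big)$. Since $J_{ii}\le X$, each spring satisfies $c\le Xm_i\le X$, where $m_i$ is an adjacent mass of its chain.

*Joining the chains.* Put the $p+1$ chains in series, and replace each inner wall by a heavy mass $m_*=(200X)^2$. Set $V=t_k$ on the $k$th heavy mass and $V=0$ elsewhere.

The $N\times N$ dynamical matrix is the direct sum of the matrices $J$ and the numbers $t_1,\dots,t_p$, plus a symmetric perturbation. The absolute row sums of the perturbation are at most $2X/m_*+2X/\sqrt{m_*}\le1/50$. The eigenvalues of the joined chain therefore satisfy $|\lambda_n^c-t_n|\le1/50$.

*Passing to a film.* Place the masses at points $x_i$ of $[0,\ell]$, with $\ell=\sum_G\ell_G$, so that a spring $c$ occupies a length $1/c\ge1/X$. Set

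$$\sigma=10^{-3}X^{-3/2},\qquad \rho_+=m_*^2/\sigma^2,\qquad \rho_-=\sigma^2/\ell^2.$$

Replace each mass by a layer centered at $x_i$, with density $\rho_+$, width $h_i=m_i/\rho_+$ and the same $V$. The layers do not overlap. Elsewhere set $\rho=\rho_-$ and $V=0$. By Eq. (15), $R=m_*^2\ell^2/\sigma^4\le X^C\Pi^2$.

For $f$ vanishing at both ends, let $\mathcal E=\int(f'^2+\rho Vf^2)$ and $\mathcal N=\int\rho f^2$. Let $\mathcal E_c$ and $\mathcal N_c$ be the corresponding forms with point masses. On the $i$th layer,

$$|f-f(x_i)|^2\le h_i\int_{\rm layer}f'^2,\qquad m_ih_i\le\sigma^2.$$

Also $\rho_-\int f^2\le\sigma^2\|f'\|^2$. The triangle inequality then gives

$$|\sqrt{\mathcal N}-\sqrt{\mathcal N_c}|\le2\sigma\|f'\|,\qquad|\sqrt{\mathcal E}-\sqrt{\mathcal E_c}|\le\sigma\sqrt X\,\|f'\|.$$

Both energies are at least $\|f'\|^2$. So if one of $\sqrt{\mathcal E/\mathcal N}$ and $\sqrt{\mathcal E_c/\mathcal N_c}$ equals $w<1/(2\sigma)$, the other is at most $(1+\sigma\sqrt X)w/(1-2\sigma w)$. By min–max, the same relation holds between $\sqrt{\lambda_n}$ and $\sqrt{\lambda_n^c}$ for $n\le N$. Since $\lambda_n^c<X$, we get $|\lambda_n-\lambda_n^c|\le1/100$. Altogether,

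$$|\lambda_n-t_n|\le0.03.$$

*Exact tuning.* We finish with a fixed-point argument, a standard way to prescribe eigenvalues [12]. The continuous map

$$t_n\mapsto d_n+t_n-[\lambda_n(t)-\lambda_1(t)],\qquad n=2,\dots,N,$$

sends the cube of trial values into itself, because $0.06<1/8$. By Brouwer's theorem it has a fixed point, and there $\lambda_n-\lambda_1=d_n$ for all $n\le N$. The film has $W=t_p$, which proves Eq. (14).

To return to physical variables, take $M$ constant, $A=\rho/2M$ and $dz=\rho\,dx/M$. The rescaling $x\to x/a$, $\rho\to a^2\rho$ preserves the spectrum and $R$, and sets the thickness to any desired value.

## IV. Results and discussion

We use units with $\delta=1$ in Secs. IV A–C.

### A. The linear dispersion

Choose $j=\lceil N/2\rceil$ in Eq. (7). The central binomial coefficient gives

$$(j-1)!\,(N-j)!\le(N-1)!\,N\,2^{1-N}. \tag{16}$$

*Lower bound in (ii).* Here $d_n=n-1$ and $W\le p-\frac12$. The numerator of Eq. (7) is at least $2^{-p-3/2}(N-1)!\,N^{-p}$. By Eq. (16), the denominator is at most $\pi19^pN^{7/2}(N-1)!\,2^{1-N}$. Hence

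$$R^{(p+1)/2}\ge2^N(38N)^{-p-7/2}.$$

Since $(2p+7)/(p+1)\le9/2$, this is the lower bound in Eq. (3).

*Upper bound in (ii).* In Sec. III D take $g=1$, and group the indices by their residue modulo $p+1$. Each group has $q\le N/(p+1)$ members. Its $i$th member has $d\le(i+1)(p+1)$, and consecutive members differ by $p+1$. Therefore

$$\Pi\le\max_{q,i}\frac{(q+1)!}{(i-1)!\,(q-i)!}\le N^2\,2^{N/(p+1)}.$$

Equation (14) now gives the upper bound in Eq. (3), with $W\le p-\frac78$.

*Proof of (i).* Put $k=\lfloor W+b\rfloor+1$. If $k>N/100$, Eq. (2) is immediate. Otherwise $N\ge100$, and we take $p=2k$.

Since $d_n-W\ge n-1-k$, the numerator of Eq. (7) is at least

$$k^{2k}\,\frac{(N-1-k)!}{(k-1)!}\ge(N-1)!\,(k/N)^k.$$

In the denominator, $d_j\le N$ and $|d_n-d_j|\le|n-j|+2k$. For $q\le N/2$,

$$\prod_{i=1}^q(i+2k)=q!\binom{q+2k}{2k}\le q!\Big(\frac{eN}{2k}\Big)^{2k}.$$

Apply this with $q=j-1$ and with $q=N-j$. Using Eq. (16) and $19^2(e/2)^4<5^5$, we obtain

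$$R^{k+1/2}\ge\frac{2^N}{7N^{7/2}}\Big(\frac k{5N}\Big)^{5k}.$$

For $k\le N/100$ we have $5k\ln(5N/k)\le0.311N$. For $N\ge100$ we have $\ln(7N^{7/2})\le0.181N$. Thus $(k+\frac12)\ln R\ge N/5$, so $k\ln R\ge N/8$. As $k\le W+b+1$, Eq. (2) follows.

By Eq. (3), the dependence on $N/\ln R$ cannot be improved in the range $C\ln N\le\ln R\le N/C$.

### B. Other power laws

Write $f_\beta(x)$ for the integral in Eq. (4). Its integrand is a sum of two piecewise monotone functions. For $d_n=(n-1)^\beta$, each term $\ln(d_l/|d_l-d_k|)$ with $l\ge2$ and $l\ne k$ is $O(\ln N)$. So if $l$ runs through the indices $p<l\le N$ in an arithmetic progression of fixed step $a$ containing $k$, comparison of sum and integral gives

$$\sum_{l\ne k}\ln\frac{d_l}{|d_l-d_k|}=\frac Na\,f_\beta\Big(\frac{k-1}N\Big)+O(\ln N),$$

uniformly in $k$.

For the lower bound in Eq. (4), use $a=1$ in Eq. (7) and let $j/N$ approach the maximizer of $f_\beta$. The shifts by $W$ contribute $\sum_{n>p}\ln(1-W/d_n)=o(N)$.

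For the upper bound, use $a=p+1$ in Eq. (14). One can choose $g$ no smaller than a negative power of $N$, so that it is below every gap and, if $W>0$, below $W-d_p$. This proves Eq. (4).

To find the sign of the rate, write

$$f_\beta(x)=-x\int_0^{1/x}\ln|1-u^{-\beta}|\,du.$$

As $1/x$ increases from one, the integral decreases. Its limit is $\pi\cot(\pi/\beta)$ for $\beta>1$ and $-\infty$ for $\beta\le1$. The limit is negative exactly when $\beta<2$, so the threshold is Kittel's exponent.

For $\beta=1$, $f_1(x)=-x\ln x-(1-x)\ln(1-x)$ and $c(1)=\ln2$. For the exponent of Ref. [4],

$$f_{2/3}(y^3)=2y^2-\ln(1-y^2)-2y^3\operatorname{artanh}y.$$

The maximum lies at $y\operatorname{artanh}y=1$ and gives $c(2/3)\approx1.19$.

### C. Profiles with a single maximum

Let $ds=\sqrt\rho\,dx=\sqrt{M/2A}\,dz$. Consider $-\psi''=\rho Q\psi$ on an interval where $Q>0$, and put $\kappa=\sqrt{\rho Q}$. The Prüfer phase, defined by $\tan\theta=\kappa\psi/\psi'$, obeys

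$$d\theta=\kappa\,dx+\tfrac12\sin2\theta\,d\ln\kappa.$$

At a jump of $\kappa$, the phase changes by at most half the jump of $\ln\kappa$. We thus have the standard estimate [13]

$$\Big|\text{phase advance}-\int\sqrt Q\,ds\Big|\le\tfrac14\big(T+\operatorname{Var}\ln Q\big). \tag{17}$$

In particular, if $s_L$ is the total $s$-length of the film,

$$|\sqrt{\mu_n}\,s_L-n\pi|\le T/4. \tag{18}$$

To prove (iv), we may assume $W\le2N$ and that $\varepsilon/N$ is below a small absolute constant. In the other cases the claims are trivial for large $C$.

*A priori bounds.* Equation (18) gives $\mu_1\le\mu_N/2$, and Eq. (8) gives $\mu_N-\mu_1\le4N$. Hence $\lambda_N\le10N$.

Let $S(\lambda)$ be the $s$-length of the set $\{V\le\lambda\}$, which is an interval. Note that $S(\lambda_1+y)=\zeta(y)$. On $\{V\le\lambda_N-1\}$, compare the $N$th mode with a solution for $Q=1$. Sturm's theorem and Eq. (17) give $S(\lambda_N-1)=O(N)$.

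*Counting modes.* Fix $0\le\lambda\le\lambda_N-1$, and put $\eta=N^{-2}$. The number of eigenvalues below $\lambda$ equals the number of interior zeros of $\psi(x;\lambda)$. At most two zeros lie in $\{V>\lambda\}$.

Bound the remaining zeros from above by taking $Q=\max(\lambda-V,\eta)$. Bound them from below by restricting to $\{V\le\lambda-\eta\}$. In both cases $\operatorname{Var}\ln Q\le2\ln(10N^3)$, and $\int\sqrt Q\,ds$ changes by at most $\sqrt\eta\,S(\lambda)=O(1)$.

For a ladder, the number of eigenvalues below $\lambda$ is $(\lambda-\lambda_1)_++O(1+b)$. Equation (17) therefore yields

$$\frac1\pi\int\sqrt{(\lambda-V)_+}\,ds=(\lambda-\lambda_1)_++O(\varepsilon). \tag{19}$$

*Abel inversion.* Write Eq. (19) at $\lambda'$, multiply by $2(\lambda-\lambda')^{-1/2}$, and integrate over $0<\lambda'<\lambda$. This gives

$$\int_0^\lambda S(v)\,dv=\tfrac83(\lambda-\lambda_1)_+^{3/2}+O(\varepsilon\sqrt N).$$

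Since $S$ is nondecreasing, it lies between its averages over the adjacent intervals of length $h=\sqrt{\varepsilon N}$. Hence

$$4\sqrt{(y-h)_+}-O(\sqrt\varepsilon)\le\zeta(y)\le4\sqrt{y+h}+O(\sqrt\varepsilon)$$

in the stated range of $y$. Squaring proves Eq. (5).

Finally, $\zeta(y)$ is constant for $y\ge W$. This is compatible with Eq. (5) only if $W\ge N-C\sqrt{\varepsilon N}$, which completes the proof of (iv).

For monotone $U$, Eq. (5) says that the internal field falls off as $\delta^2s^2/16$, with $s$ measured from the surface where $U$ is largest. When $A/M$ is constant, this is the profile fitted in Ref. [2]. Reference [5] estimates the depth of the well from the span of the observed lines. Result (iv) justifies that estimate as an asymptotic lower bound, even when the stiffness varies.

### D. The 200 nm film

The constants in Eqs. (2) and (3) are too crude to be useful for 13 modes. Equation (18) gives a better bound when $T$ is moderate, and it needs no assumption on $U$.

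Put $\tau=T/4\pi$. For $n<m$ and $\tau<m$, let $r=[(n+\tau)/(m-\tau)]^2$. Equations (8) and (18) give $\lambda_n-W\le\mu_n\le r\mu_m\le r\lambda_m$. If $r\le1$, we may drop the offset to obtain

$$W\ge d_n-r\,d_m. \tag{20}$$

If $r>1$, this inequality is trivial.

Take the lines to be exactly equally spaced, with the pinning and mode assignment of Ref. [2]. Suppose $AM$ is monotone and changes by at most a factor of ten, so that $\tau\le0.184$. With $n=7$ and $m=13$,

$$W\ge0.185\,d_{13}\approx590\ \text{Oe}.$$

This is more than twice the mean demagnetizing field of the film. If the seven lines are instead consecutive modes, $n=4$ and $m=7$ give $W\ge0.12\,d_7$, or about 390 Oe.

Conversely, suppose $W=0$. Equation (20) with $n=3$ and $m=13$ requires $T>20$. A monotone $AM$ would have to change by more than eight orders of magnitude across the film.

## V. Conclusions

A linear SWR dispersion was known to be incompatible with uniform parameters. We have shown that it is incompatible with *every* profile of stiffness and magnetization, unless the internal field varies by many level spacings or the contrast is exponentially large. Equations (3) and (4) give the exact exponential cost of replacing one mechanism by the other. Since $U=2K/M+4\pi M$, any part of $W$ beyond the variation of $4\pi M$ must come from the anisotropy field. For an internal field with a single maximum and a moderately varying $AM$, the parabola is asymptotically the only possible profile in the weighted depth.

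These results hold within the linearized one-dimensional continuum model. The films of Sec. III D establish sharpness in that model, but for large $N$ their layers are too thin to be grown. For fixed $R$ and arbitrarily rough profiles, Eq. (2) shows that $W$ grows at least linearly with $N$. We have not determined the best constant in that regime.

## References

1. C. Kittel, Phys. Rev. **110**, 1295 (1958).
2. T. G. Rappoport, P. Redliński, X. Liu, G. Zaránd, J. K. Furdyna, and B. Jankó, Phys. Rev. B **69**, 125213 (2004); cond-mat/0309566.
3. A. M. Portis, Appl. Phys. Lett. **2**, 69 (1963).
4. S. T. B. Goennenwein *et al.*, Appl. Phys. Lett. **82**, 730 (2003).
5. Y.-Y. Zhou *et al.*, cond-mat/0701717.
6. C. Bihler, W. Schoch, W. Limmer, S. T. B. Goennenwein, and M. S. Brandt, Phys. Rev. B **79**, 045205 (2009).
7. L. Dreher *et al.*, Phys. Rev. B **87**, 224422 (2013); arXiv:1303.1192.
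8. M. G. Krein, Prikl. Mat. Mekh. **15**, 323 (1951); Dokl. Akad. Nauk SSSR **82**, 669 (1952).
9. G. M. L. Gladwell, T. H. Jones, and N. B. Willms, arXiv:1402.5890.
10. E. Schlömann, J. Appl. Phys. **36**, 1193 (1965); Y. Colin de Verdière, *A semi-classical inverse problem II: reconstruction of the potential*, arXiv:0802.1643.
11. C. de Boor and G. H. Golub, Linear Algebra Appl. **21**, 245 (1978).
12. Y. Colin de Verdière, Ann. Sci. École Norm. Sup. **20**, 599 (1987).
13. For this phase estimate with coefficients of bounded variation, see L. Demanet and G. Peyré, arXiv:0809.0678.
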